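# Cutting the Frobenius cycle: a short proof of Yu's theorems on Hilbert–Blumenthal varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deduce the four main theorems of C.-F. Yu's *On reduction of Hilbert–Blumenthal varieties* from two elementary lemmas on products of $2\times2$ matrices. The argument works for every prime $p$ and any ramification. It proves the strong Grothendieck conjecture on the whole Deligne–Pappas space by an explicit one-parameter deformation. We also compute the generic Newton polygon of every $a$-type stratum.

## 1. Introduction

### Notation

Let $L$ be a totally real field of degree $g$, let $p$ be a prime, and write $\mathcal O=O_L\otimes\mathbb Z_p=\prod_{v\mid p}\mathcal O_v$. At $v$ we have a uniformizer $\pi$, the ramification index $e$, the residue degree $f$, and $d=ef$. We add the subscript $v$ when needed. Let $k$ be any algebraically closed field of characteristic $p$, and put $W=W(k)$, with Frobenius $\sigma$.

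Let $X$ be the Deligne–Pappas space over $k$, as in [Yu]. It is the moduli stack of $g$-dimensional abelian varieties $A$ with an $O_L$-action and an $O_L$-linear polarization of degree prime to $p$. The *Rapoport locus* $X^R$ is the open substack where $\operatorname{Lie}A$ is locally free over $O_L\otimes\mathcal O_X$.

The $v$-part of $A[p^\infty]$ has height $2d$. Its slopes are $m_v/d$ and $1-m_v/d$, each with multiplicity $d$, where
$$m_v\in S(d):=(\mathbb Z\cap[0,d/2])\cup\{d/2\}.$$
We call $m=(m_v)$ the *slope* of $A$, and we order slopes componentwise.

We have $\mathcal O_v\otimes k=\prod_{i\in\mathbb Z/f}k[\pi]/(\pi^e)$. On $X^R$, the module $H^1(A,\mathcal O_A)$ is locally free of rank one over $O_L\otimes\mathcal O_X$. Frobenius sends a local generator to $h$ times that generator. Write the components of this *Hasse element* as $h_i=\sum_{j<e}h_{ij}\pi^j$, for $i\in\coprod_v\mathbb Z/f_v$.

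An *$a$-type* is a family $a=(a_i)$ of integers with $0\le a_i\le e$. The closed substack $X_{\ge a}\subset X^R$ is defined by the $|a|=\sum a_i$ equations $h_{ij}=0$, $j<a_i$. The $a$-type $a(x)$ of a point $x$ is the largest $a$ with $x\in X_{\ge a}$. We call $a$ *spaced* if $a_ia_{i+1}=0$ for all $i$, and we write $a_v$ for its part at $v$.

**Main Theorem.**

1. *Every quasi-polarized $p$-divisible $\mathcal O$-group $H=\bigoplus H_v$ over $k$, with $H_v$ of height $2d_v$, is isomorphic, with its structures, to the $p$-divisible group of a polarized abelian $O_L$-variety.*
2. *Each $X_{\ge a}$ is nonempty and smooth of pure dimension $g-|a|$.*
3. *Every point of $X_{\ge a}$ satisfies $m_v\ge|b_v|$ for every spaced $b\le a$. If $a$ is spaced, the points of slope $(|a_v|)_v$ are dense in $X_{\ge a}$.*
4. *Let $x\in X(k)$ and $n\in\prod_vS(d_v)$ with $n\le m(x)$. Then $x$ has a deformation over $k[[t]]$ whose generic fibre has slope $n$. Moreover, for every chain $n^1<\dots<n^s$ in $\prod_vS(d_v)$ there are irreducible closed substacks $Z_1\supset\dots\supset Z_s$ of $X^R$ with these generic slopes.*

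Parts (1)–(3) give Theorems 1–3 of [Yu]. The height condition in (1) is Yu's standing convention and is necessary.

Part (4) consists of the strong and weak Grothendieck conjectures, and it contains Yu's Theorem 4. That theorem gives the strong conjecture only at points of $X^R$ of reduced $a$-number one, or when all $f_v=1$.

### Earlier work

Goren and Oort [GO] treated these stratifications for unramified $p$, and Andreatta and Goren [AG] for totally ramified $p$. Yu's proof uses normal forms, an explicit universal deformation, formulas for the iterates of Frobenius, and Oort's Cayley–Hamilton method [Oo]. Outside $X^R$ it needs a separate argument using the Lie-type strata of Deligne and Pappas.

More general results have since been proved by deeper methods. Lee [Le] and Kisin, Madapusi Pera and Shin [KMS] prove nonemptiness of Newton strata, the main point of (1), by constructing special points. Hamacher proves the Grothendieck conjecture for PEL Shimura varieties with good reduction [H1], and for integral models of Hodge type with very special level [H2], which allows ramification. His proofs rest on dimension formulas for Rapoport–Zink spaces and affine Deligne–Lusztig varieties, together with purity.

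### What is new

The main contribution is the proof. We view Frobenius as a cyclic product of $2\times2$ matrices, cut the product into blocks, and insert a shear at each cut. The generic slope becomes the sum of the $\pi$-adic contents of the blocks. One choice of cuts gives (3). Another gives (4), and (1) follows.

The proof needs no universal deformation, Cayley–Hamilton computation, local model, purity theorem, dimension formula for isogeny classes, or CM theory. Singular points and wild ramification need no separate treatment.

Section 6, which the Main Theorem does not use, gives the dimensions of all Newton strata and the generic slope of every $X_{\ge a}$. The latter answers the question in [Yu, Remark 6.11]. I do not know of an earlier answer for general $e$ and $f$.

Several ideas are borrowed.

- Deforming Frobenius by a unipotent matrix goes back to Norman [No].
- Deducing existence by deforming a supersingular point and then applying an isogeny follows [Oo] and [Yu].
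- Our proof of (2) is Yu's Jacobian argument without the normal form.
- Factoring Frobenius into steps of colength one is the idea behind splitting models [PR, RX].
- The cancellations in Lemma 2 follow the patterns called periodic semi-meanders in [TX]. Remark 3.8 there, credited to X. Zhu, relates them to Newton strata.

### Standard results used

We use the Dieudonné–Manin classification, the Serre–Tate theorem, Grothendieck's algebraization theorem, and Rapoport's theorem [Ra] that $X^R$ is smooth of pure dimension $g$. We use Dieudonné theory in families in the following form.

**(D)** ([Zi]; [La, Theorem C, Propositions 2.1–2.2, Remark 2.3].) For a ring $R$ of characteristic $p$, evaluating the covariant Dieudonné crystal on $W(R)$ gives a functor from $p$-divisible groups to displays $(P,Q,F,F_1)$, with $P/Q$ the Lie algebra. It commutes with base change and duality. It restricts to an equivalence between infinitesimal $p$-divisible groups and nilpotent displays. Nilpotence can be tested on geometric fibres.

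## 2. Two lemmas on $2\times2$ matrices

Fix $v$, and write $\Lambda=\mathcal O_v\otimes_{\mathbb Z_p}W=\prod_{i\in\mathbb Z/f}\Lambda_i$. Each $\Lambda_i$ is a discrete valuation ring with uniformizer $\pi$, residue field $k$, and $\operatorname{ord}p=e$. The map $\sigma$ carries $\Lambda_i$ onto $\Lambda_{i+1}$ and fixes $\pi$.

In this section a *map* is an injection between free rank-two modules over rings $\Lambda_i$ that is semilinear for some power of $\sigma$. Its *degree* is the length of its cokernel. Its *content* $c$ is the exponent of the largest power of $\pi$ dividing it. Degrees add under composition, and
$$c(\alpha\beta)\ge c(\alpha)+c(\beta),\qquad 2c(\alpha)\le\deg\alpha .$$

A *cycle* is a sequence of maps $U_0\to U_1\to\dots\to U_r=U_0$. If $\Psi$ is the composite, the *slope* of the cycle is
$$\lim_{N\to\infty}c(\Psi^N)/N .$$
The limit exists by superadditivity. It does not depend on the starting vertex, because $(\alpha\beta)^{N+1}=\alpha(\beta\alpha)^N\beta$.

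Both lemmas rest on one observation.

> **(∗)** If every map of a cycle has rank one modulo $\pi$, and no two cyclically consecutive maps have composite zero modulo $\pi$, then the slope is $0$.

Indeed, modulo $\pi$ each map carries the image line of its predecessor onto its own image line. So no power of $\Psi$ vanishes modulo $\pi$. When $r=1$, the map is its own predecessor.

A *cutting* of a cycle is a nonempty set of its vertices. The *blocks* are the composites from one cut to the next. The *weight* of the cutting is the sum of the contents of its blocks.

Let $K$ be an algebraic closure of $k((t))$, and let $[t]\in W(K)$ be the Teichmüller lift of $t$. Extending scalars from $W$ to $W(K)$ preserves degrees and contents. A *shear* is an automorphism $1+[t]\nu$, where $\nu$ is linear, defined over $\Lambda_i$, and satisfies $\nu^2=0$. We allow $\nu=0$. A shear has determinant $1$.

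**Lemma 1.** *If a cycle has a cutting of weight $n$, its slope is at least $n$. After suitable shears are inserted at the cuts, its slope is exactly $n$.*

*Proof.* Divide each block $\beta$ by $\pi^{c(\beta)}$. This lowers the slope by $n$, which proves the first claim. It also reduces the second claim to the case where all blocks have content $0$.

If all blocks are invertible, the slope is $0$. Otherwise, merge each invertible block into a neighbour, so that all blocks have rank one modulo $\pi$.

At each remaining cut, compare the image line of the incoming block with the kernel line of the outgoing block, modulo $\pi$. If they differ, do nothing. If they coincide, choose a basis $\varepsilon_1,\varepsilon_2$ with $\varepsilon_1$ spanning this line modulo $\pi$, and insert
$$\varepsilon_1\mapsto\varepsilon_1+[t]\varepsilon_2,\qquad\varepsilon_2\mapsto\varepsilon_2 .$$
This moves the image line off the kernel line. Now (∗) applies. ∎

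**Lemma 2.** *A cycle of $d$ maps of degree one, with slope $m$, has a cutting of weight $n$ for every integer $n$ with $0\le n\le m$.*

*Proof.* Note that $m\le d/2$. We induct on $n$. As long as $n<d/2$, we also require each block to be a power of $\pi$ times a map of degree one. For $n=0$, cut at every vertex.

Suppose we have such a cutting of weight $n$, and $n+1\le m$. Counting degrees shows that it has $d-2n\ge2$ blocks. After removing their powers of $\pi$, the blocks form a cycle of degree-one maps with slope $m-n>0$.

By (∗), two consecutive maps of this cycle have composite divisible by $\pi$. The composite has degree two, so it is $\pi$ times an isomorphism. Merge the two corresponding blocks. If any other block remains, merge the result with the next block as well. The weight rises by exactly one, and the extra requirement is preserved. ∎

## 3. From matrices to abelian varieties

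Let $H$ be as in part (1), and let $M=\bigoplus M_i$ be the covariant Dieudonné module of $H_v$. Since $F$ injects $M_i$ into $M_{i+1}$, the $M_i$ all have the same rank, namely two. Choose a $\Lambda$-basis of $M$ and write
$$F=\sigma\circ B,\qquad B=(B_i)\in\mathrm M_2(\Lambda).$$

The quasi-polarization gives an alternating pairing for which $\mathcal O_v$ is self-adjoint. By trace duality it has the form
$$\langle y,z\rangle=\operatorname{Tr}_{\Lambda/W}\big(\delta\det(y,z)\big),\qquad \delta\in\Lambda[1/p]^\times.$$
The identity $\langle Fy,Fz\rangle=p\,\sigma\langle y,z\rangle$ is equivalent to
$$\delta\,\sigma(\det B)=p\,\sigma(\delta).\tag{3.1}$$
If the pairing is perfect, $\delta$ generates the inverse different, so $\det B\in p\Lambda^\times$.

In all cases, summing valuations in (3.1) shows that $\Phi=F^f\colon M_0\to M_0$ has degree $d$. By the Dieudonné–Manin classification over $L_v$, the space $M_0[1/p]$ has a basis in which one of the following holds:
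$$\begin{aligned}
&\Phi\varepsilon_1=\pi^m\varepsilon_1,&&\Phi\varepsilon_2=\pi^{d-m}\varepsilon_2&&(m\in\mathbb Z,\ 0\le m\le d/2);\\
&\Phi\varepsilon_1=\varepsilon_2,&&\Phi\varepsilon_2=\pi^d\varepsilon_1&&(d\text{ odd},\ m=d/2).
\end{aligned}\tag{3.2}$$
Here $m=m_v$. Changing the lattice changes $c(\Phi^N)$ by a bounded amount. Hence $m_v$ is the slope of the *Frobenius cycle* $M_0\to M_1\to\dots\to M_f=M_0$.

Condition (3.1) involves $B$ only through its determinant. This leads to the next lemma. Put $R=k[[t]]$ and $I=\ker(W(R)\to R)$.

**Lemma 3.** *Let $x\in X(k)$. For each $v$, choose $B(t)\in\mathrm M_2(\Lambda[t])$ with $B(0)=B$ and $\det B(t)=\det B$, taking $B(t)=B$ if $m_v(x)=0$. Then $x$ has a deformation over $R$ whose display at each $v$ is given by*
$$P=M\otimes_WW(R),\qquad F=\sigma\circ B([t]),\qquad Q=\{y\in P:B([t])y\in IP\}.$$
*In particular, its fibre over $K$ has Frobenius $\sigma\circ B([t])$.*

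*Proof.* View $B(t)$ as a $2d\times2d$ matrix over the local ring $T=W[t]_{(p,t)}$. Its determinant is $p^d$ times a unit, and $pB(t)^{-1}$ is integral by the $2\times2$ adjugate formula. At $t=0$ its elementary divisors are therefore $1$ and $p$, each $d$ times.

Row and column operations over $T$ thus bring $B(t)$ to $\operatorname{diag}(1_d,C)$. The matrix $pC^{-1}$ is integral with unit determinant. So
$$B(t)=G\operatorname{diag}(1_d,\,p1_d)\,G',\qquad G,G'\in\mathrm{GL}_{2d}(T).$$

Map $T$ to $W(R)$ by $t\mapsto[t]$. Let $\tau$ be the Verschiebung of $W(R)$, so that $I=\tau W(R)$ and $\sigma\tau=p$. Since $R$ is reduced, both $p$ and $\sigma$ are injective on $W(R)$. The factorization shows that $P/Q$ is free over $R$, and that $F_1=F/p$ is defined on $Q$ with image generating $P$. Also $F_1(\tau(w)y)=wFy$. These are the axioms of a display, and $\mathcal O_v$ acts on it.

Extend the perfect pairing bilinearly to $P$. The determinant has not changed, so (3.1) still gives $\langle Fy,Fz\rangle=p\,\sigma\langle y,z\rangle$. Hence
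$$\tau\langle F_1y,F_1z\rangle=\langle y,z\rangle\qquad(y,z\in Q),$$
as one checks by applying $\sigma$. This says that the pairing identifies the display with its dual.

If $m_v(x)>0$, then $H_v$ is connected, so the display is nilpotent over each $R/(t^N)$. By (D) we obtain compatible lifts of $H_v$, with its action and quasi-polarization. If $m_v(x)=0$, take the constant lifts.

By Serre–Tate these define a formal deformation of $x$. It is polarized, so it algebraizes. Its display is the stated one, because the two agree compatibly over all $R/(t^N)$ and $W(R)=\varprojlim W(R/(t^N))$. ∎

We also need one point of $X$ to start from. Let $E$ be a supersingular elliptic curve. Choose a totally positive element $\gamma$ of the inverse different of $L$ that generates it at all primes above $p$. The form $\operatorname{Tr}_{L/\mathbb Q}(\gamma yz)$ on $O_L$ is integral and positive definite, with discriminant prime to $p$. It defines an $O_L$-linear polarization of degree prime to $p$ on $E\otimes O_L$.

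The resulting point $x_0$ lies in $X^R$. It has Hasse element $0$ and the largest possible slope $(d_v/2)_v$.

## 4. Proof of (4) and (1)

**Proof of (4).** Where $n_v=m_v(x)$, keep $B$ constant. At any other $v$, the number $n_v$ is an integer smaller than $m_v(x)$.

Each $B_i$ has degree $e$. By the elementary divisor theorem, it is a product of $e$ matrices of degree one. Attaching $\sigma$ to the last one applied, we refine the Frobenius cycle to a cycle of $d$ maps of degree one.

Lemma 2 gives a cutting of weight $n_v$. Lemma 1 inserts shears that make the slope $n_v$. This replaces $B$ by $B([t])$, where $B(0)=B$ and $\det B(t)=\det B$. Lemma 3 gives the required deformation.

For the second assertion, deform $x_0$ to slope $n^s$. Since $k$ was arbitrary, we can deform the geometric generic fibre to slope $n^{s-1}$, and so on. All these points lie in the open substack $X^R$. Their closures in $X^R$ are the required $Z_s\subset\dots\subset Z_1$. ∎

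**Proof of (1).** By (4), the Newton stratum with the slope of $H$ is nonempty. It is locally closed, so it contains a $k$-point $(A,\lambda_A)$. We first construct an $\mathcal O$-linear quasi-isogeny $\rho\colon A[p^\infty]\to H$ that respects the quasi-polarizations.

Fix $v$. By (3.2), we may identify the two spaces $(M_0[1/p],\Phi)$. The two alternating forms $\delta\det$ on this plane differ by a scalar $u$. Both satisfy $(\Phi y,\Phi z)=p^f\sigma^f(y,z)$, so $\sigma^f(u)=u$, that is, $u\in L_v^\times$.

There is an automorphism of determinant $u$ commuting with $\Phi$. In the first case of (3.2), take $\operatorname{diag}(u,1)$. In the second, the endomorphism algebra is the quaternion division algebra over $L_v$. The determinant is its reduced norm, which maps onto $L_v^\times$.

We may therefore choose the identification to respect the forms. It extends to all $M_i[1/p]$ by $F$-equivariance, and still respects the forms by (3.1). This gives $\rho$.

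Choose $N$ such that $p^N\rho$ is an isogeny, and let $q\colon A\to A'=A/\ker(p^N\rho)$ be the quotient. Then $O_L$ acts on $A'$, and $A'[p^\infty]\cong H$ with $p^{-N}q$ inducing $\rho$.

Transport $\lambda_A$ along $p^{-N}q$ to an element $\lambda'\in\operatorname{Hom}(A',A'^t)[1/p]$. On $p$-divisible groups, $\lambda'$ is the given quasi-polarization of $H$, so $\lambda'$ is an actual homomorphism. It is $O_L$-linear and symmetric, and a positive multiple of it is a polarization. Hence it is a polarization. ∎

## 5. Proof of (2) and (3)

Let $x\in X^R(k)$ and fix $v$. Since $M/VM$ is free of rank one over $\Lambda/p$, we can choose a basis $\varepsilon_1,\varepsilon_2$ of $M$ with $VM=pM+\Lambda\varepsilon_2$. Then
$$F\varepsilon_1=h\varepsilon_1+w\varepsilon_2,\qquad F\varepsilon_2\in pM,$$
with $h,w\in\Lambda$. As $\det B\in p\Lambda^\times$, no component of $F\varepsilon_1$ is divisible by $\pi$.

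The polarization identifies $H^1(A,\mathcal O_A)$ and its Frobenius with $\operatorname{Lie}A=P/Q$ and the map induced by $F$. This holds in families too. So $h$ modulo $p$ is the Hasse element, and $a_i(x)=\min(e,\operatorname{ord}h_i)$.

Modulo $p$ we have $F^2\varepsilon_1\equiv\sigma(h)F\varepsilon_1$ and $F^2\varepsilon_2\equiv0$. Each component of $F^2$ has degree $2e$, hence content at most $e$. Therefore
$$c(F\colon M_i\to M_{i+1})=0,\qquad c(F^2\colon M_{i-1}\to M_{i+1})=a_i(x).\tag{5.1}$$
In particular, $a_v(x)\ne0$ implies $m_v(x)>0$.

**Proof of (2).** The substack $X_{\ge a}$ contains $x_0$, and it is cut out of the smooth stack $X^R$ by $|a|$ equations. It suffices to show that their differentials are independent at each $x\in X_{\ge a}(k)$.

For each $v$, take any $z\in\Lambda$ supported at the indices with $a_i>0$. Apply Lemma 3 to
$$B(t)=B\begin{pmatrix}1&tz\\0&1\end{pmatrix}.$$
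The vector $F\varepsilon_1$ is unchanged, while $\varepsilon_2\equiv[t]z\,\varepsilon_1$ modulo $Q$. So the Hasse element of this deformation is $h+tzw$.

If $a_i>0$, then $\pi$ divides $h_i$, so $w_i$ is a unit. By varying $z$ we can therefore prescribe the derivatives of all the $h_i$ modulo $\pi^{a_i}$ at will. These derivatives do not depend on how the generator $\varepsilon_1$ is extended away from $x$, since $h_i(x)\equiv0$ modulo $\pi^{a_i}$. Thus the differentials $dh_{ij}$ with $j<a_i$ are independent. ∎

**Proof of (3).** Let $x\in X_{\ge a}(k)$, and let $b\le a$ be spaced. Cut the Frobenius cycle at every $M_i$ with $b_i=0$. Each block is either a single $F$, or $F^2\colon M_{i-1}\to M_{i+1}$ with $b_i>0$. By (5.1), the weight is
$$\sum_{i\in\mathbb Z/f,\ b_i>0}a_i(x)\ \ge\ |b_v|.$$
Lemma 1 gives $m_v(x)\ge|b_v|$.

Now let $a$ be spaced, take $b=a$, and suppose that $a(x)=a$. The weight is then exactly $|a_v|$. Lemmas 1 and 3 deform $x$ to slope $(|a_v|)_v$; no shear is needed where $m_v(x)=0$. Each block $F^2$ has only been composed with an automorphism, so it keeps its content. By (5.1), the generic fibre lies in $X_{\ge a}$.

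Thus every point of $a$-type exactly $a$ lies in the closure of the points of $X_{\ge a}$ of slope $(|a_v|)_v$. By (2), the points of $a$-type exactly $a$ are dense in $X_{\ge a}$. ∎

This completes the proof of the Main Theorem.

## 6. Two complements

The first extends Yu's dimension formula beyond the totally ramified case; compare [H1, H2]. It uses the purity theorem [dJO, Theorem 4.1]: for a $p$-divisible group over an irreducible variety, the locus where the Newton polygon differs from the generic one is empty or of pure codimension one.

**Corollary.** *The Newton stratum $X^n\subset X$ of slope $n$ has pure dimension $g-\sum_v\lceil n_v\rceil$.*

*Proof.* On the open stratum $X^0$, every $F\colon M_i\to M_{i+1}$ has content $0$ by Lemma 1. So $F$ and $V$ have elementary divisors $1,p$, and $X^0\subset X^R$ has pure dimension $g$.

For $n\ne0$, lower one coordinate to the preceding element of $S(d_v)$, obtaining $n'$. The union $X^{n'}\cup X^n$ is locally closed by Grothendieck's specialization theorem, and $X^{n'}$ is dense in it by (4). By purity, $X^n$ has pure codimension one in this union. Now induct. ∎

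For the second complement, a *tiling* of $\mathbb Z/f$ is a partition into singletons $\{i\}$, of cost $a_i$, and two-element sets $\{i,i+1\}$, of cost $e$. Put
$$\mu(a_v)=\min\big(d/2,\ \text{least total cost of a tiling}\big).$$

**Theorem.** *For every $a$-type $a$, all points of $X_{\ge a}$ satisfy $m_v\ge\mu(a_v)$. Equality holds at the generic point of every irreducible component.*

*Proof.* Let $x\in X_{\ge a}(k)$. By the specialization theorem, it suffices to deform $x$ inside $X_{\ge a}$ to slope $(\mu(a_v))_v$. If $m_v(x)=0$, then $a_v=0$ and we keep $B$ constant. So assume $m_v(x)>0$.

On each component, $F$ and $V$ have rank one modulo $\pi$, and $\ker V=\operatorname{im}F$ modulo $\pi$. Choose $\varepsilon_1\in M$ whose components avoid both lines $\operatorname{im}F$ and $\operatorname{im}V$ modulo $\pi$. Then $\varepsilon_1$ and $\varepsilon_2=V\varepsilon_1$ form a basis as in §5, and
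$$F\varepsilon_1=h\varepsilon_1+w\varepsilon_2,\qquad F\varepsilon_2=p\varepsilon_1,\qquad w\in\Lambda^\times,\quad h_i\in\pi^{a_i}\Lambda_i .$$

Add $t\pi^{a_i}$ to the upper left entry of $B_{i-1}$, for each $i$. The determinant is unchanged, so Lemma 3 applies. Over $K$, the effect is to replace $h_i$ by $h_i+\pi^{a_i}[t]^p$. The deformation therefore stays in $X_{\ge a}$.

An entry of $F^N$ on $M_0$ is a sum over walks of $N$ steps on $\{1,2\}$ with given endpoints. Step $j$ has three possibilities:

| Step | Factor over $K$ | Cost |
|---|---|---|
| $1\to1$ | $\sigma^{N-j}(h_j+\pi^{a_j}[t]^p)$ | $a_j$ |
| $1\to2$ | $\sigma^{N-j}(w_j)$ | $0$ |
| $2\to1$ | $p$ | $e$ |

A walk is determined by its starting point and its set $J$ of steps $1\to1$. Its term, divided by $\pi^{\text{cost}}$, reduces modulo $\pi$ to a polynomial in $k[t]$ of degree $\sum_{j\in J}p^{N-j+1}$. These degrees are distinct, so the terms of least cost cannot cancel. Thus the valuation of each entry is the least cost of a walk with those endpoints.

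Let $c_{rs}$ be the least cost of a walk from $r$ to $s$ in $f$ steps, or $\infty$ if there is none. The generic slope is the least asymptotic cost per period, namely
$$m=\min\Big(c_{11},\ c_{22},\ \frac{c_{12}+c_{21}}2\Big).$$

The $c_{rs}$ are the valuations of the entries of a matrix whose determinant has valuation $d$. So if $c_{12}+c_{21}<d$, then $c_{12}+c_{21}=c_{11}+c_{22}$. Since also $m\le d/2$, we get
$$m=\min(d/2,\,c_{11},\,c_{22}).$$

Finally, the closed walks of $f$ steps give exactly the tilings, with the same costs. A step $1\to1$ is a singleton, and two cyclically consecutive steps $1\to2\to1$ form a pair. Hence $m=\mu(a_v)$. ∎

If $a_i+a_{i+1}\le e$ for all $i$, then $\mu(a_v)=|a_v|$. This covers both the spaced types and the types with all $a_i\le e/2$ considered in [Yu, Proposition 6.10].
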